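\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}

\begin{document}
\title{On Littlewood's estimates for the modulus and the \\ argument of the zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann zeta-function, argument function, explicit formula, extremal functions}
\maketitle

\begin{abstract}
Assume the Riemann hypothesis. Littlewood proved that $\log|\zeta(\frac12+it)|$ and $|S(t)|$ are at most constant multiples of $\log t/\log\log t$. Let $\bA$ and $\bB$ be the true constants. We show that
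$\bA\le\int_0^{2\bB}\log(1/\sin\pi u)\dd u$,
and that this relation is optimal for the explicit formula method. It comes from a one-parameter family of inequalities of Soundararajan's type, in which the oscillation of $S$ near $t$ appears as an extra term. We deduce that the record $\bA\le\frac12\log2$ can be improved if and only if the record $\bB\le\frac14$ can, and that $\bA=0$ if and only if $\bB=0$. Each of these statements is also equivalent to an estimate for short sums over primes. Neither record is lowered here under the Riemann hypothesis alone.
\end{abstract}

\section{Introduction}

We assume the Riemann hypothesis (RH) throughout. Write $S(t)=\frac1\pi\arg\zeta(\frac12+it)$, and put
\[
\bA=\limsup_{t\to\infty}\frac{\log\log t}{\log t}\,\log\big|\zeta(\tfrac12+it)\big|,
\qquad
\bB=\limsup_{t\to\infty}\frac{\log\log t}{\log t}\,|S(t)|.
\]
Littlewood \cite{L} showed in 1924 that these two numbers are finite. Both are expected to be zero; see \cite{FGH}. Numerical bounds were given by Ramachandra and Sankaranarayanan \cite{RS}. Later Soundararajan \cite{So} obtained $\bA\le\frac38$, and Goldston and Gonek \cite{GG} obtained $\bB\le\frac12$. The present records are
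\begin{equation}\label{records}
\bA\le\frac{\log2}{2}\qquad\text{and}\qquad\bB\le\frac14,
\end{equation}
due to Chandee and Soundararajan \cite{CS} and to Carneiro, Chandee and Milinovich \cite{CCM}, respectively. Carneiro and Milinovich \cite{CM} recast the first of these as a bound for $\log|\zeta(\frac12+it)|$ by an explicit Dirichlet polynomial of length $x$ plus the term $\log2\cdot\log t/\log x$. They used it to compute lower-order terms.

The two bounds in \eqref{records} come from separate extremal problems for bandlimited functions. In this note we solve a problem that couples them, and so determine how much information on the argument is worth for the modulus.

For $0<y<\frac12$ and $|\xi|\le\frac12$, define
\begin{equation}\label{defr}
r_y(\xi)=\int_0^{2\pi y}\cos\tfrac v2\,\cot\tfrac v2\,\sin(\xi v)\dd v\ \bigg/\int_0^{2\pi y}\cos\tfrac v2\,\cos(\xi v)\dd v .
\end{equation}
Set $W_y(\xi)=\frac12+\frac12r_y(\frac12-\xi)$ for $0\le\xi\le1$, and $W_y(\xi)=0$ for $\xi>1$. This weight decreases from $W_y(0)=1$ to $W_y(1)=0$. Let
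\[
\omega(t)=\sup\big\{S(u)-S(u'):\ |u-t|\le\log t,\ |u'-t|\le\log t\big\}
\]
be the oscillation of $S$ near $t$, and let $\Lambda$ be the von Mangoldt function.

\begin{theorem}\label{T1}
Assume RH. For $t\ge10$, $x\ge2$ and $0<y<\frac12$,
\begin{align*}
\log\big|\zeta(\tfrac12+it)\big|\le\ &\re\sum_{2\le n\le x}\frac{\Lambda(n)}{n^{1/2+it}\log n}\,W_y\Big(\frac{\log n}{\log x}\Big)
+\frac{2\log t}{\log x}\int_0^y\log\frac{\sin\pi y}{\sin\pi u}\dd u\\
&+\omega(t)\log\frac1{\sin\pi y}+O\Big(1+\frac{\sqrt x}{t^2}\Big),
\end{align*}
with an absolute implied constant.
\end{theorem}

\noindent{\sc Remark.} As $y\to\frac12$, the third term disappears and the second tends to $\log2\cdot\log t/\log x$. This is the shape of \cite[Theorem 1]{CM}. As $y\to0$, the second term tends to zero and $W_y(\xi)$ tends to the Fej\'er weight $1-\xi$, which occurs in \cite{So}.

\smallskip

Choosing $x$ and $y$ gives a pointwise refinement of the bound of Chandee and Soundararajan.

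\begin{theorem}\label{T2}
Assume RH. For $t\ge10$, let $\eta(t)=\min\{\frac12,\ \omega(t)\log\log t/\log t\}$. Then
\[
\log\big|\zeta(\tfrac12+it)\big|\le\frac{\log t}{\log\log t}\int_0^{\eta(t)}\log\frac1{\sin\pi u}\dd u+O\Big(\frac{\log t}{(\log\log t)^2}\Big).
\]
In particular,
\begin{equation}\label{AB}
\bA\ \le\ \int_0^{2\bB}\log\frac1{\sin\pi u}\dd u\ \le\ \frac{\log2}{2}-\frac{4\pi^2}{3}\Big(\frac14-\bB\Big)^3 .
\end{equation}
\end{theorem}

\noindent{\sc Remarks.}

(i) Only the oscillation of $S$ matters. So it would be enough to improve the constant $\frac14$ in just one of the upper and lower bounds for $S(t)$.

(ii) The first inequality in \eqref{AB} is the best that the explicit formula can give, for every value of $\bB$. The extremal arrangement of zeros is described in \S\ref{sharp}.

\smallskip

Our last result gives converses at both ends of the range $0\le\bB\le\frac14$, together with their meaning for primes. For real $b\ge1$, put
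\[
P_b(t)=\frac1{\log t}\sum_{n\ge2}\frac{\Lambda(n)}{n^{1/2+it}}\Big(1-\Big|\frac{\log n}{2\log\log t}-b\Big|\Big)_{+},
\qquad \bC(b)=\limsup_{t\to\infty}|P_b(t)|.
\]
The weight is centred at $n=(\log t)^{2b}$. We shall see that RH gives $\bC(b)\le1$.

\begin{theorem}\label{T3}
Assume RH.
\begin{itemize}
\item[(a)] The following are equivalent: $\bA<\frac12\log2$; \ $\bB<\frac14$; \ $\bC(1)<1$; \ $\bC(b)<1$ for at least one positive integer $b$.
\item[(b)] The following are equivalent: $\bA=0$; \ $\bB=0$; \ $\bC(b)=0$ for all $b\ge1$.
\end{itemize}
\end{theorem}

These results fall short of the central problem: we do not prove that any statement in Theorem \ref{T3} is true. What we show is that the two halves of Littlewood's problem stand or fall together. Moreover, both records in \eqref{records} would fall if one could save a constant factor over the RH bound for one prime sum $P_b$, with $b$ any positive integer.

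Comparisons between the size of a function and the discrepancy of its zeros go back to Erd\H{o}s and Tur\'an \cite{ET} and Ganelius \cite{Ga}. Lemma \ref{hybrid} below is a form of the hybrid formula of Gonek, Hughes and Keating \cite{GHK}. The new ingredient is the function of Lemma \ref{extremal}. It takes the place of the one-sided approximation to the logarithm of Carneiro and Vaaler \cite{CV}, on whose work \cite{CS} rests.

\section{Preliminary lemmas}

We write the non-trivial zeros as $\frac12+i\gamma$, and sum over them with multiplicity. Our Fourier transform is $\widehat f(\xi)=\int_\R f(u)e^{-i\xi u}\dd u$. Let $\vartheta$ be the Riemann--Siegel theta function. By Stirling's formula,
\begin{equation}\label{theta}
\vartheta'(t+u)=\tfrac12\log t+O\big(\log(2+|u|)\big)\qquad(t\ge10,\ u\in\R).
\end{equation}
With $S$ extended as an odd function, the Riemann--von Mangoldt formula is the identity of measures
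\begin{equation}\label{RvM}
\sum_\gamma\delta_\gamma=\frac1\pi\vartheta'(u)\dd u+\mathrm{d}S(u)+2\delta_0 .
\end{equation}

\subsection{An extremal approximation to the logarithm}

\begin{lemma}\label{extremal}
Let $0<y<\frac12$ and $\alpha=2\pi y$. There is an even integrable function $\phi:\R\setminus\{0\}\to\R$ with the following properties, in which the implied constants are absolute.
\begin{itemize}
\item[(i)] We have $\phi(\theta)=\log|\theta|+m(\theta)$, where $m$ is even and entire, and $m\ll1$ on $[-1,1]$. For $|\re z|\ge1$, the analytic continuation of $\phi$ satisfies
\[
|\phi(z)|+|\phi'(z)|\ll e^{|\im z|}\,|\re z|^{-2}.
\]
\item[(ii)] For $\xi\ne0$, we have $\widehat\phi(\xi)=-\pi\big(1-W_y(|\xi|)\big)/|\xi|$.
\item[(iii)] For $\theta\notin2\pi\Z$,
\[
\sum_{n\in\Z}\phi(\theta+2\pi n)=\frac{\widehat\phi(0)}{2\pi}+\log\big|2\sin\tfrac\theta2\big| .
\]
\item[(iv)] For each $n\in\Z$, the values $\phi(2\pi n-\alpha)$ and $\phi(2\pi n+\alpha)$ are equal, and $\phi$ does not exceed this value between these two points. Also, $\phi$ decreases on $[2\pi n-\pi,2\pi n-\alpha]$ and increases on $[2\pi n+\alpha,2\pi n+\pi]$.
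\end{itemize}
\end{lemma}

\begin{proof}
Write $r=r_y$. The denominator in \eqref{defr} is at least $\int_0^\alpha\cos^2\frac v2\dd v\ge\alpha/2$. The numerator, the denominator, and their first three derivatives in $\xi$ are $O(\alpha)$. Hence $r'$, $r''$ and $r'''$ are $O(1)$.

The function $r$ is odd, and $r(\frac12)=1$. On $[0,\frac12]$ the numerator is non-negative and increasing while the denominator decreases, so $r'\ge0$. Thus
\[
w(\lambda)=-W_y'(\lambda)=\tfrac12r'(\tfrac12-\lambda)
\]
is a probability density on $[0,1]$, symmetric about $\frac12$. Define
\[
g(z)=\int_0^{1/2}r'(\xi)\cos(\xi z)\dd\xi,\qquad
\psi(z)=\frac{\cos(z/2)\,g(z)}{z}=\frac1z\int_0^1w(\lambda)\cos(\lambda z)\dd\lambda .
\]
Two integrations by parts give
\[
\psi(z)=w(1)\,\frac{\sin z}{z^2}+O\big(e^{|\im z|}|z|^{-3}\big)\qquad(|z|\ge1).
\]
For $\re z>0$, put $\phi(z)=-\int_0^\infty\psi(z+v)\dd v$ and $\phi(-z)=\phi(z)$. Then $\phi'=\psi$. One more integration by parts gives the bound in (i). The rest of (i) follows because $\psi(z)-1/z$ is odd, entire, and $O(1)$ on $[-1,1]$.

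For $\xi>0$, the integrals $\int_0^R\theta^{-1}\cos(\lambda\theta)\sin(\xi\theta)\dd\theta$ are uniformly bounded. As $R\to\infty$ they tend to $\pi/2$ if $\lambda<\xi$, and to $0$ if $\lambda>\xi$. Therefore
\[
\widehat\phi(\xi)=-\frac2\xi\int_0^\infty\psi(\theta)\sin(\xi\theta)\dd\theta=-\frac\pi\xi\int_0^{\min(\xi,1)}w(\lambda)\dd\lambda,
\]
which is (ii). In particular $\widehat\phi(j)/2\pi=-1/(2|j|)$ for non-zero integers $j$. These are the Fourier coefficients of $\log|2\sin\frac\theta2|$. Both sides of (iii) are continuous off $2\pi\Z$, so (iii) follows.

We turn to (iv). Since $\phi$ is even, the first assertion is clear for $n=0$, and for the other $n$ it amounts to
\begin{equation}\label{interp}
\int_{-\alpha}^{\alpha}\cos\tfrac v2\ \frac{g(2\pi n+v)}{2\pi n+v}\dd v=0\qquad(n\ge1).
\end{equation}
Integrating by parts, we find
\[
\frac{g(\theta)}\theta=\frac{\cos(\theta/2)}\theta+\int_0^{1/2}r(\xi)\sin(\xi\theta)\dd\xi .
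\]
The first term contributes
\[
(-1)^n\int_{-\alpha}^\alpha\frac{\cos^2(v/2)}{2\pi n+v}\dd v
\]
to the left side of \eqref{interp}. By \eqref{defr}, the second contributes
\begin{align*}
\int_0^{1/2}\sin(2\pi n\xi)\,r(\xi)\int_{-\alpha}^\alpha\cos\tfrac v2\cos(\xi v)\dd v\dd\xi
&=\int_{-\alpha}^\alpha\cos\tfrac v2\cot\tfrac v2\int_0^{1/2}\sin(2\pi n\xi)\sin(\xi v)\dd\xi\dd v\\
&=-\frac{(-1)^n}2\int_{-\alpha}^\alpha\cos^2\tfrac v2\,\Big(\frac1{2\pi n-v}+\frac1{2\pi n+v}\Big)\dd v .
\end{align*}
The two contributions cancel, which proves \eqref{interp}.

By \eqref{interp}, for each $n\ge1$ the function $g$ has a zero $\theta_n\in(2\pi n-\alpha,2\pi n+\alpha)$. We claim that the zeros $\pm\theta_n$ are simple and that there are no others. We have $g(0)=1$ and $|g(z)|\le e^{|\im z|/2}$. So Jensen's formula on the circle of radius $R=2\pi N$ gives
\[
\sum_{g(z)=0}\log^+\frac R{|z|}\le\frac R\pi=2N .
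\]
If the claim failed, the even function $g$ would have at least two further zeros, counted with multiplicity. By Stirling's formula, the left side would then be at least
\[
2\sum_{n\le N}\log\frac N{n+y}+2\log N-O_y(1)=2N+(1-2y)\log N-O_y(1).
\]
This is impossible for large $N$, and the claim follows.

Hence $\phi'$ is positive on $(0,\pi)$, and on $(0,\infty)$ it changes sign exactly at
\[
\pi<\theta_1<3\pi<\theta_2<5\pi<\cdots.
\]
The remaining assertions of (iv) follow from this.
\end{proof}

\subsection{Explicit formulas}
We quote two standard identities. The first is the Guinand--Weil formula \cite[Theorem 5.12]{IK}. The second is Selberg's convolution formula \cite[Lemma 5]{Ts}, in which RH removes the sum over zeros.

\begin{lemma}\label{explicit}
Assume RH.
\begin{itemize}
\item[(i)] If $h$ is analytic and $O((1+|z|)^{-2})$ in the strip $|\im z|\le1$, then
\[
\sum_\gamma h(\gamma)=h(\tfrac i2)+h(-\tfrac i2)+\frac1\pi\int_\R h(u)\vartheta'(u)\dd u-\frac1{2\pi}\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\Big(\widehat h(\log n)+\widehat h(-\log n)\Big).
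\]
\item[(ii)] If $h$ is analytic and $O((1+|z|)^{-2})$ in the strip $|\im z|\le2$, then for $t\ge10$,
\[
\int_\R\log\zeta(\tfrac12+it+iu)\,h(u)\dd u=\sum_{n\ge2}\frac{\Lambda(n)\,\widehat h(\log n)}{n^{1/2+it}\log n}+O\Big(\max_{|v|\le2}|h(-t+iv)|\Big).
\]
\end{itemize}
\end{lemma}

\subsection{A formula for the modulus}

\begin{lemma}\label{hybrid}
Assume RH, and let $\phi$ be as in Lemma \ref{extremal}. Let $x\ge2$ and $L=\log x$. If $t\ge10$ is not the ordinate of a zero, then
\[
\log\big|\zeta(\tfrac12+it)\big|=\re\sum_{2\le n\le x}\frac{\Lambda(n)\,W_y(\log n/L)}{n^{1/2+it}\log n}
+\sum_\gamma\phi\big(L(\gamma-t)\big)-\frac{\log t}{2\pi L}\,\widehat\phi(0)+O\Big(1+\frac{\sqrt x}{t^2}\Big),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $f(u)=\frac12\log\frac{u^2}{u^2+4}$. Then $\widehat f(\lambda)=-\pi(1-e^{-2|\lambda|})/|\lambda|$ and $\widehat f(0)=-2\pi$. As in \cite{CS}, compare the Hadamard products for the completed zeta-function at $\frac12+it$ and $\frac52+it$. With Stirling's formula, this gives
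\begin{equation}\label{Had}
\log\big|\zeta(\tfrac12+it)\big|=\sum_\gamma f(\gamma-t)-\frac{\log t}{2\pi}\widehat f(0)+O(1).
\end{equation}

The logarithmic singularities cancel in the difference
\[
h(u)=f(u)-\phi(Lu)=-\tfrac12\log(u^2+4)-\log L-m(Lu),
\]
so $h$ is analytic for $|\im u|<2$. By Lemma \ref{extremal}(i), we have $h(u)\ll x^{|\im u|}|u|^{-2}$ when $|\im u|\le1$ and $|\re u|\ge2$. We also have $\int_\R|h(u)|\log(2+|u|)\dd u\ll1$. By Lemma \ref{extremal}(ii),
\[
\widehat h(\pm\log n)=-\frac\pi{\log n}\Big(W_y\Big(\frac{\log n}L\Big)-\frac1{n^2}\Big).
\]
Apply Lemma \ref{explicit}(i) to $h(u-t)$ and use \eqref{theta}. We obtain
\[
\sum_\gamma h(\gamma-t)-\frac{\log t}{2\pi}\widehat h(0)=\re\sum_{2\le n\le x}\frac{\Lambda(n)\,W_y(\log n/L)}{n^{1/2+it}\log n}+O\Big(1+\frac{\sqrt x}{t^2}\Big).
\]
Now insert $f(u)=h(u)+\phi(Lu)$ in \eqref{Had}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

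We may suppose that $\zeta(\frac12+it)\ne0$. Let $\alpha=2\pi y$. Define $\phi^*$ to equal the constant $\phi(2\pi n+\alpha)$ on each interval $[2\pi n-\alpha,2\pi n+\alpha]$, and to equal $\phi$ elsewhere. By Lemma \ref{extremal}(iv), the function $\phi^*$ is even, continuous and piecewise smooth, and $\phi^*\ge\phi$. By Lemma \ref{extremal}(i), both $\phi^*$ and its derivative are $O(\theta^{-2})$ for $|\theta|\ge1$, and $\int_{-1}^1|\phi^*|\ll1$.

Parts (iii) and (iv) of Lemma \ref{extremal} evaluate the two quantities that we need. First,
\begin{equation}\label{area}
\frac1{2\pi}\int_\R(\phi^*-\phi)=\frac1{2\pi}\int_{-\alpha}^\alpha\sum_{n\in\Z}\big(\phi(2\pi n+\alpha)-\phi(2\pi n+v)\big)\dd v=2\int_0^y\log\frac{\sin\pi y}{\sin\pi u}\dd u .
\end{equation}
Second,
\begin{equation}\label{variation}
\int_\R|(\phi^*)'|=2\sum_{n\in\Z}\big(\phi(2\pi n+\pi)-\phi(2\pi n+\alpha)\big)=2\log\frac1{\sin\pi y}.
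\end{equation}

Let $L=\log x$. By \eqref{RvM}, \eqref{theta} and an integration by parts,
\begin{equation}\label{parts}
\sum_\gamma\phi\big(L(\gamma-t)\big)\le\sum_\gamma\phi^*\big(L(\gamma-t)\big)=\frac{\log t}{2\pi L}\int_\R\phi^*-\int_\R(\phi^*)'(\theta)\,S\Big(t+\frac\theta L\Big)\dd\theta+O(1).
\end{equation}
Since $S(u)\ll\log(2+|u|)$, the range $|\theta|>L\log t$ contributes $O(1)$ to the last integral. On the range $|\theta|\le L\log t$ we may subtract any constant from $S$, because $(\phi^*)'$ is odd. We choose the constant so that the difference is at most $\omega(t)/2$ in absolute value. By \eqref{variation}, this range then contributes at most $\omega(t)\log(1/\sin\pi y)$.

Substituting \eqref{parts} in Lemma \ref{hybrid} and using \eqref{area}, we obtain the theorem. \qed

\section{Proof of Theorem \ref{T2}}

From now on we write
\[
\ell=\log\log t,\qquad M=\frac{\log t}{2\ell}.
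\]

\subsection{Choice of the parameters}
Take $x=\log^2t$. Since $W_y(\xi)\ll1-\xi$ on $[0,1]$, Chebyshev's estimate gives
\begin{equation}\label{small}
\sum_{2\le n\le x}\frac{\Lambda(n)}{\sqrt n\,\log n}\,W_y\Big(\frac{\log n}{\log x}\Big)\ll\frac{\sqrt x}{\log^2x}\ll\frac{\log t}{\ell^2},
\end{equation}
uniformly in $y$. Note that $\eta(t)>0$, since $S$ is not constant near $t$.

If $\eta(t)<\frac12$, choose $y=\eta(t)$. Then $\omega(t)=2My$, and the second and third terms in Theorem \ref{T1} add up to
\[
2M\int_0^y\log\frac{\sin\pi y}{\sin\pi u}\dd u+2My\log\frac1{\sin\pi y}=2M\int_0^y\log\frac1{\sin\pi u}\dd u .
\]
If $\eta(t)=\frac12$, let $y\to\frac12$ instead. This proves the first assertion.

Since $\limsup\eta(t)\le2\bB\le\frac12$, the first inequality in \eqref{AB} follows. For the second, use $\int_0^{1/2}\log(1/\sin\pi u)\dd u=\frac12\log2$, together with $\log(1/\cos\pi v)\ge\pi^2v^2/2$ for $0\le v<\frac12$. \qed

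\subsection{The extremal arrangement}\label{sharp}
Rescale the zeros near $t$ by forming the measure
\[
\nu_t=\frac1M\sum_\gamma\delta_{2\ell(\gamma-t)} .
\]
In the limit $t\to\infty$, the explicit formula method has three facts about this measure at its disposal. It is non-negative. Its difference from $\mathrm{d}\theta/2\pi$ has no spectrum in $(-1,1)$, which expresses the trivial bound for the primes below $\log^2t$. Finally, a primitive of that difference has oscillation at most $2y$, where $y=2\bB$.

Consider the $2\pi$-periodic measure $\nu$ given on $(-\pi,\pi]$ as follows. It vanishes on $(-2\pi y,2\pi y)$, has an atom of mass $2y$ at $\pi$, and has density $1/2\pi$ elsewhere. This measure has all three properties. By Lemma \ref{extremal}(iii), the value that Lemma \ref{hybrid} would assign to $M^{-1}\log|\zeta(\frac12+it)|$ is
\[
\int_\R\phi\dd\nu-\frac{\widehat\phi(0)}{2\pi}=\int_{(-\pi,\pi]}\log\big|2\sin\tfrac\theta2\big|\dd\nu(\theta)=2\int_0^y\log\frac1{\sin\pi u}\dd u .
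\]
So no argument using only these three facts can improve the first inequality in \eqref{AB}. This is a statement about the method, not about the actual zeros of $\zeta$.

\section{Proof of Theorem \ref{T3}}

\subsection{Limits of the rescaled zeros}
Define real functions $U_t$ and $V_t$ by
\[
F_t(\theta)=U_t(\theta)+i\pi V_t(\theta)=\frac1M\log\zeta\Big(\frac12+it+\frac{i\theta}{2\ell}\Big).
\]
Then $\limsup U_t(0)=2\bA$ and $\limsup|V_t(0)|=2\bB$. Littlewood's bound for $S$, with \eqref{theta} and \eqref{RvM}, gives
\begin{equation}\label{growth}
|V_t(\theta)|+\nu_t([\theta,\theta+1])\ll\log(2+|\theta|).
\end{equation}

By Helly's theorem, every sequence $t\to\infty$ has a subsequence along which $\nu_t$ converges vaguely to a measure $\nu$, and $V_t$ converges away from the atoms of $\nu$ to a function $V$. We call $\nu$, or the pair $(\nu,V)$, a \emph{limit}. By \eqref{theta} and \eqref{RvM}, we have $\mathrm{d}V=\mathrm{d}\nu-\mathrm{d}\theta/2\pi$. Along the subsequence,
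\begin{equation}\label{sandwich}
V(0-)\le\liminf V_t(0)\le\limsup V_t(0)\le V(0+).
\end{equation}
By \eqref{growth}, we may pass to the limit in integrals of continuous functions that are $O((1+\theta^2)^{-1})$. Any translate of a limit is again a limit.

Let $\mathcal E_a$ be the class of entire functions $K$ with $K(z)\ll e^{a|\im z|}/(1+|z|^2)$. For such $K$, the transform $\widehat K$ is continuous and vanishes outside $(-a,a)$. Put $\xi_n=\log n/2\ell$. For fixed $K\in\mathcal E_a$, the two parts of Lemma \ref{explicit} give
\begin{align}
\int_\R K\dd\nu_t&=\frac{\widehat K(0)}{2\pi}-\frac1{2\pi\log t}\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\Big(n^{-it}\widehat K(\xi_n)+n^{it}\widehat K(-\xi_n)\Big)+o(1),\label{E1}\\
\int_\R KF_t&=\frac1M\sum_{n\ge2}\frac{\Lambda(n)\,\widehat K(\xi_n)}{n^{1/2+it}\log n}+o(1).\label{E2}
\end{align}

When $a=1$, both normalized sums over $n$ are $o(1)$. Indeed, by Chebyshev's estimate the terms with $\xi_n\le1-\varepsilon$ contribute $o(1)$. The other terms contribute $O(\sup_{|\xi|\ge1-\varepsilon}|\widehat K(\xi)|)$, which tends to $0$ with $\varepsilon$. Hence, for $K\in\mathcal E_1$ and any limit $(\nu,V)$,
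\begin{equation}\label{gap}
\int_\R K\dd\nu=\frac{\widehat K(0)}{2\pi},\qquad\int_\R KV=0,\qquad\lim_{t\to\infty}\int_\R KU_t=0 .
\end{equation}

Let $k(\theta)=\big(\frac{\sin(\theta/2)}{\theta/2}\big)^2$, so that $\widehat k(\xi)=2\pi(1-|\xi|)_+$. From \eqref{gap} and \eqref{E1} we get
\begin{equation}\label{Fejer}
\int_\R k(\theta-c)\dd\nu(\theta)=1\quad(c\in\R),\qquad
P_b(t)=-\int_\R k(\theta)e^{ib\theta}\dd\nu_t(\theta)+o(1)\quad(b\ge1).
\end{equation}
In particular $\bC(b)\le1$. The first identity has three more consequences. Every atom of $\nu$ has mass at most $1$. If there is an atom of mass $1$ at $c$, then $\nu$ is supported on $c+2\pi\Z$. If $\nu$ is supported on $c+2\pi\Z$, then it has mass $1$ at each point of that set.

\subsection{Proof of part (a)}
Let (L) be the statement that $\sum_{n\in\Z}\delta_{2\pi n}$ is a limit. We show that the negation of each condition in (a) is equivalent to (L). By \eqref{records} and \eqref{AB}, the equality $\bA=\frac12\log2$ implies $\bB=\frac14$.

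\subsubsection{From $\bB=\frac14$ to {\rm(L)}}
By \eqref{sandwich}, some limit has $V(0-)\le-\frac12$ or $V(0+)\ge\frac12$. We use Beurling's function
\[
H(z)=\Big(\frac{\sin\pi z}\pi\Big)^2\bigg(\frac2z+\sum_{n\ge0}\frac1{(z-n)^2}-\sum_{n\ge1}\frac1{(z+n)^2}\bigg),
\]
whose standard properties are as follows; see \cite{V}. It is entire, with $H(0)=1$ and $\int_\R(H-\sgn)=1$. For real $u\ne0$ we have $0\le H(u)-\sgn u\ll u^{-2}$, with equality on the left only at integers. The formula also shows that $H'(z)\ll e^{2\pi|\im z|}/(1+|z|^2)$.

Put $q(\theta)=\frac12(H(\theta/2\pi)-\sgn\theta)$. Then $q(0-)=1$, $q(0+)=0$ and $\int_\R q=\pi$. Away from the origin, $q'$ agrees with a function in $\mathcal E_1$. Integrating by parts on the two half-lines and using \eqref{gap}, we find
\[
V(0-)=\int_{\theta\ne0}q\dd V=\int_{\theta\ne0}q(\theta)\dd\nu(\theta)-\frac12 .
\]
In the same way,
\[
-V(0+)=\int_{\theta\ne0}q(-\theta)\dd\nu(\theta)-\frac12 .
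\]
So one of these two integrals against $\nu$ vanishes. Hence $\nu$ is supported on $2\pi\Z$, and (L) holds.

\subsubsection{From {\rm(L)} to $\bA=\frac12\log2$}
Apply Lemma \ref{hybrid} at the point $t+\theta/2\ell$, with $x=\log^2t$ and $y=\frac14$. By \eqref{small}, uniformly for bounded $\theta$ outside the support of $\nu_t$,
\[
U_t(\theta)=\int_\R\phi(v-\theta)\dd\nu_t(v)-\frac{\widehat\phi(0)}{2\pi}+o(1).
\]
Let $p$ be a continuous probability density with compact support. The convolution $\phi*p$ is continuous and $O((1+\theta^2)^{-1})$. So along a sequence that realizes (L), Lemma \ref{extremal}(iii) gives
\[
\int_\R pU_t\longrightarrow\int_\R p(\theta)\log\big|2\sin\tfrac\theta2\big|\dd\theta .
\]
The left side is at most $2\bA+o(1)$. Concentrating $p$ near $\pi$, we obtain $2\bA\ge\log2$.

\subsubsection{The prime sums}
By \eqref{Fejer}, (L) implies that $\bC(b)=1$ for every positive integer $b$.

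Conversely, suppose that $\bC(1)=1$. Then some limit satisfies
\[
\Big|\int_\R k(\theta)e^{i\theta}\dd\nu(\theta)\Big|=1=\int_\R k\dd\nu .
\]
So the measure $k\dd\nu$ is supported on a set $c+2\pi\Z$. Now $\sum_nk(c+2\pi n)=1$, and the atoms of $\nu$ have mass at most $1$. Therefore one of them has mass exactly $1$. Thus $\nu=\sum_n\delta_{c+2\pi n}$, and (L) follows on translating. This proves (a).

\subsection{Proof of part (b)}
We have $\bA\ge0$, because $\zeta(\frac12+it)$ is unbounded. So $\bB=0$ implies $\bA=0$, by \eqref{AB}.

\subsubsection{From $\bA=0$ to $\bC(b)=0$}
If $\bA=0$, then $U_t(\theta)\le o(1)\log(2+|\theta|)$, uniformly for real $\theta$. The function $K_0(\theta)=k(\theta)+k(\theta-\pi)$ lies in $\mathcal E_1$, and $K_0(\theta)\asymp(1+\theta^2)^{-1}$ on $\R$. Since $|U_t|=2\max(U_t,0)-U_t$, the last part of \eqref{gap} gives
\begin{equation}\label{L1}
\int_\R\frac{|U_t(\theta)|}{1+\theta^2}\dd\theta\longrightarrow0 .
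\end{equation}

Fix $b\ge1$, and let $K=\frac1{2\pi i}\big(k(\theta)e^{ib\theta}\big)'$. Then $K\in\mathcal E_{b+1}$ and $\widehat K(\xi)=\xi\,(1-|\xi-b|)_+$. By \eqref{E2}, we have $\int KF_t=P_b(t)+o(1)$. The transform of $\overline K$ vanishes on $(0,\infty)$, so \eqref{E2} also gives $\int\overline KF_t=o(1)$. Hence
\[
P_b(t)=2\int_\R KU_t+o(1),
\]
and this tends to $0$ by \eqref{L1}.

\subsubsection{From $\bC(b)=0$ to $\bB=0$}
Suppose that $\bC(b)=0$ for all $b\ge1$, and let $(\nu,V)$ be a limit. Applying \eqref{Fejer} to the translates of $\nu$, we see that $\nu$ annihilates every translate of $k(\theta)e^{ib\theta}$.

Let $f$ be a Schwartz function whose transform has compact support in $(b-1,b)$. Then $f$ is the convolution of $k(\theta)e^{ib\theta}$ with a Schwartz function, so $\int f\dd\nu=0$. These intervals cover $(0,\infty)$, and $\nu$ is real. So the tempered distribution $\widehat\nu$ is supported at the origin, and $\nu$ has a polynomial density. By \eqref{Fejer}, this density is $1/2\pi$.

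Thus $V$ is constant, and \eqref{gap} shows that $V=0$. This holds for every limit, so \eqref{sandwich} gives $V_t(0)\to0$. That is, $\bB=0$. \qed

\end{document}
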